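\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\Gd}{{\mathcal G}}
\newcommand{\Lb}{{\mathrm L}^{-\infty}_b}
\newcommand{\bT}{{}^bT}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CT}{{\mathrm C}^\infty_c}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Convolution operators on prehomogeneous vector spaces]{Convolution operators on resolutions of prehomogeneous vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
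Consider a prehomogeneous vector space $(G_\C,\rho,V_\C)$ over $\R$, and the convolution operator $\pi(f)$ on $V_\R$ defined by a rapidly decreasing function $f$ on the identity component of $G_\R$. Ramacher showed that $\pi(f)$ is totally characteristic near the regular points of the singular set, provided that the group is reductive, the singular set is an irreducible hypersurface, and a transitivity condition holds. We describe $\pi(f)$ on all of $V_\R$, without any of these hypotheses. There is an equivariant resolution of $V_\C$ over which the generic stabilizers extend to a smooth group scheme, and the kernel of $\pi(f)$ is a smooth, rapidly decreasing function on the resulting Hausdorff Lie groupoid. The operators $\pi(f)$ become totally characteristic on some resolution if and only if a minimal parabolic subgroup of a Levi factor of $G_\R$ has an open orbit in $V_\R$. The zeta integrals of the kernel on the diagonal continue meromorphically for all Schwartz test functions. We determine their abscissa of convergence. It is zero precisely in the case just named, and the leading Laurent coefficient is then a positive trace on the convolution algebra.
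\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a prehomogeneous vector space $(G_\C,\rho,V_\C)$ of dimension $n\geq1$ over $\R$, that is, a rational representation, defined over $\R$, of a connected linear algebraic group with an open orbit $\Omega_\C$. We write $S_\C=V_\C-\Omega_\C$ for the singular set and $G$ for the identity component of $G_\R$. The real points of $\Omega_\C$ fall into finitely many $G$-orbits $V_1,\dots,V_l$. A rapidly decreasing function $f$ on $G$ acts on functions on $V_\R$ by
\[
\pi(f)u(m)=\int_G f(g)\,u(g^{-1}m)\,d_G(g).
\]
These operators have no trace in the usual sense. To attach a character to $\pi$ one must understand how their kernels degenerate at $S_\R$.

This problem was taken up by Ramacher \cite{R}, who showed that the kernel is smooth over $\Omega_\R$. His main result \cite[Theorem 4]{R} says that $\pi(f)$ is a totally characteristic pseudodifferential operator of order $-\infty$ on $\overline V_i-S^{\rm sing}_\R$. It assumes that $G_\C$ is reductive, that $S_\C$ and $S_\R$ are irreducible hypersurfaces with equation $p=0$, and that the subgroup fixing $p$ is locally transitive on the regular part of $S_\R$. If $k_f$ is the restriction of the kernel to the diagonal, it follows that $\int|p|^s\phi\,k_f$ is meromorphic in $s$ for test functions $\phi$ supported away from $S_\R^{\rm sing}$. Analogous results were later proved for the Oshima compactification \cite{PR}, and for the real loci of strict wonderful varieties of split groups \cite{CPR}. In all these cases the boundary has normal crossings from the outset, and the group generates all vector fields tangent to it.

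In this paper we treat every prehomogeneous vector space and every point of its singular set. Theorem \ref{thm:1} provides an equivariant resolution $Y\to V_\C$ over which the stabilizers of the points of $\Omega_\C$ extend to a smooth group scheme. Dividing $G_\R\times Y_\R$ by this group scheme gives a Hausdorff Lie groupoid, on which the kernel of $\pi(f)$ is smooth and rapidly decreasing. In particular, we find the exact size of $k_f$ on all of $\Omega_\R$. It is that of $J(m)^{-1}dm$, where $J(m)$ is the Jacobian of the map $\g\ni X\mapsto Xm$.

One would like to say more, namely that $\pi(f)$ is totally characteristic on a suitable manifold with corners over $V_\R$. Theorem \ref{thm:2} settles when this is true. It holds if and only if $V_\R$ is \emph{real spherical under a Levi subgroup}, meaning that a minimal parabolic subgroup of a Levi factor of $G_\R$ has an open orbit. If this condition fails, no proper smooth resolution of any one of the $V_i$ will do, algebraic or not. This happens for binary cubic forms, although they satisfy all hypotheses of \cite{R}. We also show that the transitivity assumption in \cite[Theorem 4]{R} is necessary for its conclusion.

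Theorem \ref{thm:3} continues $\int_{V_i}|p|^s\phi\,k_f$ meromorphically for all Schwartz functions $\phi$, and finds the position and order of the first pole in terms of $Y$. The function $J$ can take the place of $p$ when no suitable relative invariant exists. The first pole lies at $s=0$ exactly in the real spherical case, and there its leading coefficient is invariant under conjugation. The functional equations of \cite{R} extend to all Schwartz functions as well. As in that paper, they come from applying Sato's equation to a test function that contains the kernel as a factor. We close with an application to heat semigroups.

Several of our tools have precedents. Limits of stabilizer \emph{Lie algebras} underlie Knop's pseudo-free varieties \cite{Knop} and Mohsen's blow-up groupoid \cite{Mohsen}, which is the construction closest to ours. They do not suffice for the Schwartz kernel, which sees every component of the stabilizer (Example \ref{ex:cubic}). We therefore take limits of the stabilizers themselves, by flattening in the manner of \cite{RG}. Operators with smooth kernels on Lie groupoids are the smoothing operators of the calculi in \cite{NWX,ALN}. On the geometric side of Theorem \ref{thm:2}, Bien and Brion \cite{BB} and Brion \cite{Brion} proved that complete complex varieties with the above transitivity property, under a linear group, are spherical under a Levi subgroup. For reductive groups, Knop and Kr\"otz \cite{KK} constructed compactifications with corners of real spherical spaces. Our argument needs no reductivity, and it also proves a converse left open in \cite{Brion} (Remark \ref{rem:brion}).

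\section{Algebraic groups and integration along fibres}

Varieties and morphisms are defined over $\R$ unless stated otherwise, and $X_\R$ is the set of real points of $X$. We embed $G_\C$ in some $\GL(q,\C)$, write $gm$ for $\rho(g)m$, and let $\|g\|\geq1$ be the Euclidean norm of the pair $(g,g^{-1})$. Fix an inner product on the Lie algebra $\g$ of $G$, with an orthonormal basis $X_1,X_2,\dots$. It defines a left invariant metric on $G_\R$, whose volume is the Haar measure $d_G$.

\begin{definition}
$\Sc(G)$ is the Fr\'echet space of smooth functions $f$ on $G$ such that $\|g\|^N Xf(g)$ is bounded for every $N$ and every left invariant differential operator $X$. Its elements are extended by zero to $G_\R$.
\end{definition}

Right invariant operators give the same space. Since $\|g\|$ grows at most exponentially in the Riemannian distance, $\Sc(G)$ contains the space used in \cite{R}. The letter $\nu$ will stand for continuous seminorms on $\Sc(G)$, which may change from one estimate to the next.

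Identify $V_\R$ with $\R^n$, and put
\[
J(m)=\Big(\sum_{i_1<\dots<i_n}\det(X_{i_1}m,\dots,X_{i_n}m)^2\Big)^{1/2},\qquad \mu=J(m)^{-1}dm.
\]
The function $J$ is homogeneous of degree $n$, and its zero set is $S_\R$. By the Cauchy--Binet formula, $\mu$ is the Riemannian density of the metric on $\Omega_\R$ for which the maps $\g/\g_m\to T_m\Omega_\R$ are isometries. Both $\mu$ and the $V_i$ are invariant under positive dilations.

A divisor $D$ in a smooth variety $Y$ has \emph{simple normal crossings} if its irreducible components $D_j$ over $\R$ are smooth, and those through any given point are cut out by part of a system of local coordinates. Near a real point we call such coordinates \emph{adapted}, and write $x_j$ for the equation of $D_j$. The logarithmic tangent bundle $\bT Y$ is spanned by the $x_j\partial_{x_j}$ and the remaining coordinate fields. If $G_\C$ acts on $Y$ and preserves $D$, it preserves each $D_j$, so the fundamental vector fields define a bundle map
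\[
\alpha:\g\times Y\longrightarrow \bT Y.
\]

We use equivariant resolution of singularities in the following form \cite[Theorems 3.35, 3.36 and Proposition 3.9.1]{Kollar}. If $O$ is a smooth, invariant, dense open subset of a $G_\C$-variety $X$, there is an equivariant projective morphism $Y\to X$, an isomorphism over $O$, such that $Y$ is smooth and $Y-O$ is a simple normal crossings divisor.

All analytic estimates will come from the next lemma. It is a quantitative form of the fact that Schwartz functions can be integrated along Nash submersions, compare \cite[Appendix B]{AG}. Let $B$ and $T$ be affine varieties, with $T$ smooth, and let $b:T\to B$ be a morphism. Fix a closed embedding of $B$ in an affine space, and write $\langle\cdot\rangle=1+|\cdot|$. Let $W\subset G_\C\times B$ be a closed subvariety, and $\Phi:W\to T$ a smooth morphism of relative dimension $k$ such that $b\circ\Phi$ is the projection to $B$. The real fibre $W_z$ of $\Phi$ over $z\in T_\R$ is then a submanifold of $G_\R$. Given a nowhere vanishing regular $k$-form $\omega$ along the fibres, put
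\[
I_f(z)=\int_{W_z}f\,|\omega|,\qquad \ell(z)=\inf\{\|g\|:g\in W_z\cap G\}\in[1,\infty].
\]

\begin{lemma}\label{lem:1}
For $f\in\Sc(G)$ the function $I_f$ is smooth on $T_\R$. For every differential operator $Q$ on $T$ with regular coefficients there is a number $A$ such that, for every $N\geq1$,
\begin{equation}\label{eq:fibre}
|QI_f(z)|\leq\nu(f)\,\langle b(z)\rangle^A\,\ell(z)^{-N}.
\end{equation}
\end{lemma}

\begin{proof}
First let $f\in\CT(G)$. The map $(g,\Phi):W\to G_\C\times T$ is a closed embedding, so the support of $f$ in $W_\R$ is proper over $T_\R$, and $I_f$ is smooth. Since $W$ is affine and $\Phi$ is smooth, a regular vector field $\xi$ on $T$ lifts to a regular vector field $\eta$ on $W$. The Lie derivative of $\omega$ along $\eta$ is $c\,\omega$ with $c$ regular. Hence, for smooth $F$ with support proper over $T_\R$,
\[
\xi\int_{W_z}F\,|\omega|=\int_{W_z}(\eta F+cF)\,|\omega|.
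\]
Moreover, $\eta f=\sum c_i\,X_if$ with $c_i$ regular on $W$. The operator $Q$ is a polynomial in regular functions and vector fields. By induction we obtain a finite sum
\[
QI_f(z)=\sum_\gamma\int_{W_z}c_\gamma\,(X^\gamma f)\,|\omega|,
\]
where the $c_\gamma$ are regular on $W$ and independent of $f$.

Every regular function on $W$ extends to $G_\C\times B$, so it is bounded by a constant times a power of $\|g\|\langle b(z)\rangle$. The form $\omega$ is a combination, with regular coefficients, of wedge products of the differentials of the entries of $g$ and $g^{-1}$. Thus $|c_\gamma\omega|\leq C\|g\|^A\langle b(z)\rangle^A\,d\mathrm{vol}$, where vol is Euclidean $k$-volume. The $W_z$ are $k$-dimensional real algebraic sets defined by equations of bounded degree. By the Cauchy--Crofton formula, their volume in the ball of radius $R$ is at most $CR^k$, uniformly in $z$ \cite[Chapter 5]{YC}. Summation over the dyadic shells with $\|g\|\geq\ell(z)$ gives \eqref{eq:fibre}.

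For general $f$, choose $\chi\in\CT(\R)$ equal to $1$ near $0$. The functions $f(g)\chi(\|g\|^2/R^2)$ tend to $f$ in $\Sc(G)$ as $R\to\infty$. By the estimates just proved, their fibre integrals converge to $I_f$ locally uniformly with all derivatives, and \eqref{eq:fibre} passes to the limit.
\end{proof}

\section{Review of totally characteristic operators on manifolds with corners}

Let $M$ be a manifold with corners whose boundary hypersurfaces are embedded. We fix a positive $b$-density $\mu_b$. In a chart with boundary coordinates $x_1,\dots,x_k\geq0$, this is a positive smooth multiple of $dx/(x_1\cdots x_k)$. We recall Melrose's class $\Lb(M)$ in terms of kernels, see \cite{Melrose,MelroseAPS}.

\begin{definition}\label{def:b}
An operator with kernel $K(x,y)\mu_b(y)$ belongs to $\Lb(M)$ if the following holds near every pair of points $m,m'\in M$. Take charts $x$ at $m$ and $y$ at $m'$ in which $x_j$ and $y_j$, $1\leq j\leq k$, define the boundary hypersurfaces containing both points. Then $K$ is a smooth function of
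\[
x,\qquad t_j=y_j/x_j\in(0,\infty)\quad(j\leq k),\qquad y'=(y_{k+1},\dots,y_n).
\]
All its derivatives vanish to infinite order as some $t_j$ tends to $0$ or $\infty$, and at the boundary hypersurfaces containing only one of the two points.
\end{definition}

This agrees with the definition by symbols used in \cite{R,CPR}. Indeed, take $m=m'$, write $x=(x_1,\dots,x_k,x')$, and localize $K$ to the chart. Put $\tilde A(x,1-t,x'-y')=K/(t_1\cdots t_k)$, extended by zero where some $t_j\leq0$. Then $\tilde A(x,\cdot)$ is a Schwartz function. Its Fourier transform $\tilde a(x,\xi)$ is a lacunary symbol of order $-\infty$, and the operator has the amplitude $\tilde a(x,x_1\xi_1,\dots,x_k\xi_k,\xi')$. These steps can be reversed. Setting $t=1$ and $y'=x'$, we see that
\begin{equation}\label{eq:diagb}
\text{the restriction of the kernel to the diagonal is locally }O(\mu_b).
\end{equation}

If $D\subset Y$ is a simple normal crossings divisor, we obtain a manifold with corners $M(Y)$ by cutting $Y_\R$ along $D_\R$. Over an adapted chart it is the disjoint union of the closed orthants. Its interior is $Y_\R-D_\R$, and the map $M(Y)\to Y_\R$ is proper. Distinct boundary hypersurfaces over the same $D_j$ are disjoint. An action of $G$ preserving $D$ lifts to $M(Y)$, and it preserves each boundary hypersurface because $G$ is connected.

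\section{A structure theorem on the whole space}

For a closed subgroup of $G_\R$, we always use the left Haar measure given by the induced left invariant metric.

\begin{theorem}\label{thm:1}
Let $(G_\C,\rho,V_\C)$ be any prehomogeneous vector space over $\R$. There are a smooth $G_\C$-variety $Y$ and an equivariant projective morphism $\beta:Y\to V_\C$, an isomorphism over $\Omega_\C$, such that $Y-\Omega_\C$ is a simple normal crossings divisor $D=\bigcup D_j$ and the following statements hold.
\begin{enumerate}
\item[(a)] The closure $\I\subset G_\C\times Y$ of $I=\{(h,m)\in G_\C\times\Omega_\C:hm=m\}$ is a smooth group scheme over $Y$. Let $H_y$ be the group of real points of its fibre over $y\in Y_\R$. The pairs $[g,y]=(gH_y,y)$, $g\in G_\R$, form a Hausdorff Lie groupoid $\Gd$ over $Y_\R$, with source $\mathsf s[g,y]=y$ and range $\mathsf r[g,y]=gy$. The map $(\mathsf r,\mathsf s)$ identifies its dense open part over $\Omega_\R$ with the manifold of pairs of points in the same $G_\R$-orbit.

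\item[(b)] There are integers $a_j\geq0$ such that, in adapted coordinates,
\begin{equation}\label{eq:mu}
\beta^*\mu=w(x)\prod_j|x_j|^{-1-a_j}\,dx
\end{equation}
with $w$ smooth and positive. The map $\alpha$ is onto at $y$ if and only if $a_j=0$ for all $D_j$ through $y$.

\item[(c)] For $f\in\Sc(G)$, the function
\[
\kappa_f[g,y]=\int_{H_y}f(gh)\,d_yh
\]
is smooth on $\Gd$. There are densities $\lambda^y$ on the fibres of $\mathsf r$, independent of $f$, such that
\begin{equation}\label{eq:kernel}
\pi(f)u(y)=\int_{\mathsf r^{-1}(y)}\kappa_f\cdot(u\circ\mathsf s)\;\lambda^y
\end{equation}
for all $y\in Y_\R$ and all bounded continuous $u$ on $Y_\R$. Over $\Omega_\R$, the kernel of $\pi(f)$ is $K_f(m,m')\mu(m')$, where $K_f(gm',m')=\kappa_f[g,m']$, and $K_f=0$ on pairs in different orbits.

\item[(d)] Let $U\subset Y$ be affine and open, $C\subset U_\R$ compact, and $Q$ a differential operator with regular coefficients on $G_\C\times U$. Regard $\kappa_f$ as a function of $(g,y)$. For every $N$ one has $|Q\kappa_f(g,y)|\leq\nu(f)\|g\|^{-N}$ whenever $y\in C$ and $g$ has minimal norm in $gH_y$.

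\item[(e)] The restriction $k_f=\kappa_f[e,\cdot]\,\mu$ of the kernel to the diagonal is invariant under dilations, and $|k_f|\leq\nu(f)\mu$ on all of $\Omega_\R$. If $f\geq0$ and $f(e)>0$, then also $k_f\geq c\mu$ with $c>0$.
\end{enumerate}
\end{theorem}

Since $\beta$ maps $Y_\R$ onto $V_\R$, formula \eqref{eq:kernel} describes $\pi(f)$ at every point of $V_\R$. We begin the proof with the construction of $Y$.

\begin{proposition}\label{prop:1}
There is a resolution $\beta:Y\to V_\C$ as in the first sentence of the conclusion of Theorem \ref{thm:1} for which $\I$ is a closed subgroup scheme of $G_\C\times Y$, smooth over $Y$ of relative dimension $\dim G-n$. It acts trivially on $Y$, and it is stable under $g\cdot(h,y)=(ghg^{-1},gy)$.
\end{proposition}

\begin{proof}
The scheme $I$ is the inverse image of the diagonal under the smooth morphism $G_\C\times\Omega_\C\to\Omega_\C\times\Omega_\C$. So it is reduced, and smooth over $\Omega_\C$ of relative dimension $\dim G-n$.

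Let $\mathbb P$ be the projective completion of the space of $q\times q$ matrices, with $G_\C$ acting by conjugation. Let $\overline I$ be the closure of $I$ in $\mathbb P\times\Omega_\C$. The projection $\overline I\to\Omega_\C$ is equivariant and generically flat. As $\Omega_\C$ is a single orbit, it is flat everywhere. It therefore defines an equivariant morphism from $\Omega_\C$ to the Hilbert scheme $\mathcal H$ of subschemes of $\mathbb P$ with a fixed Hilbert polynomial, and $\mathcal H$ is projective.

The closure $X$ of the graph of this morphism in $V_\C\times\mathcal H$ is projective over $V_\C$, and the inverse image of $\Omega_\C$ in $X$ is $\Omega_\C$. Let $Y\to X$ be an equivariant resolution of the pair $(X,\Omega_\C)$. Pull the universal family back to $Y$, and let $\I'$ be its intersection with $\GL(q,\C)\times Y$. This is a closed subscheme of $\GL(q,\C)\times Y$, flat over $Y$, and equal to $I$ over $\Omega_\C$.

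If a scheme $F$ is flat over $Y$, the local equations of $D$ are not zero divisors on $F$. The part of $F$ over $\Omega_\C$ is then schematically dense. So a morphism from $F$ which takes this part into a closed subscheme takes all of $F$ into it. For $F=\I'$ this shows that $\I'=\I$, that $hy=y$ on $\I$, and that $\I$ is stable under inversion. For $F=Y$, $\I\times_Y\I$ and $G_\C\times\I$, it shows that $\I$ contains the unit section and is stable under multiplication and conjugation.

Thus $\I$ is a flat group scheme over $Y$. By Cartier's theorem, group schemes of finite type over a field of characteristic zero are smooth. Hence $\I\to Y$ is flat with smooth fibres, and so it is smooth. Its relative dimension is locally constant, and can be read off from the dense subset $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
(a) The equivalence relation $(g,y)\sim(gh,y)$, $h\in H_y$, on $G_\R\times Y_\R$ has as its graph a closed submanifold isomorphic to $G_\R\times\I_\R$. The first projection of this graph is a submersion, because $\I\to Y$ is smooth. By Godement's criterion \cite[Part II, Chapter III]{Serre}, the quotient $\Gd$ is a Hausdorff manifold of dimension $2n$, and the quotient map is a submersion.

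Since $H_y$ fixes $y$ and $gH_yg^{-1}=H_{gy}$, the maps $\mathsf r$ and $\mathsf s$, the product $[g',gy][g,y]=[g'g,y]$, and the inverse $[g^{-1},gy]$ of $[g,y]$ are well defined. They are smooth, being induced from $G_\R\times Y_\R$, and $\mathsf r,\mathsf s$ are submersions. For $m\in\Omega_\R$ the group $H_m$ is the full stabilizer. So over $\Omega_\R$ the map $(\mathsf r,\mathsf s)$ is an injective submersion with the stated image.

(b) The Lie algebras of the fibres of $\I$ form a subbundle $\mathfrak i$ of $\g\times Y$, and $\mathcal A=(\g\times Y)/\mathfrak i$ has rank $n$. The map $\alpha$ vanishes on $\mathfrak i$ over $\Omega_\C$, hence everywhere. It induces a map $\mathcal A\to\bT Y$ between bundles of the same rank, which is invertible over $\Omega_\C$. The divisor of its determinant is therefore $\sum a_jD_j$ with $a_j\geq0$. This proves the second assertion.

Over $Y_\R$, the bundle $\mathcal A$ carries the smooth quotient metric from $\g$, and $\mu$ is the corresponding density. Computing the determinant in an orthonormal frame of $\mathcal A$ and the logarithmic coordinate frame gives \eqref{eq:mu}.

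(c), (d) The function $\kappa_f$ is well defined, by the left invariance of $d_yh$. Its smoothness and the estimates are local in $y$, so we may assume that $\mathfrak i$ has a regular frame over $U$. Apply Lemma \ref{lem:1} with
\[
B=T=G_\C\times U,\qquad W=\{(g',g,y):(g^{-1}g',y)\in\I\},
\]
with $\Phi$ the projection, and with $\omega$ the translate by $g$ of the left invariant top form dual to the frame. Then $\kappa_f$ is $I_f$ times a positive smooth function of $y$. So $\kappa_f$ is smooth. If $g$ has minimal norm in $gH_y$, then $\ell(g,y)\geq\|g\|$, and (d) follows because $A$ in \eqref{eq:fibre} does not depend on $N$.

Now fix $y$. The map $g\mapsto[g,g^{-1}y]$ identifies $H_y\backslash G_\R$ with $\mathsf r^{-1}(y)$. The left invariant metric descends to this quotient, and we let $\lambda^y$ be its density. The fibre through $g$ is $H_yg=gH_x$, where $x=g^{-1}y$, and its Riemannian measure is the translate of $d_xh$. Fubini's theorem for Riemannian submersions gives \eqref{eq:kernel}. If $y\in\Omega_\R$, then $\mathsf s$ maps $\mathsf r^{-1}(y)$ isometrically onto the orbit $G_\R y$, because $g\exp(\varepsilon X)$ is sent to $\exp(-\varepsilon X)x$. This gives the formula for $K_f$.

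(e) The points $m$ and $tm$, $t\neq0$, have the same stabilizer, so $\kappa_f[e,m]$ is homogeneous of degree $0$. By (d), it is bounded by $\nu(f)$ on the inverse image in $Y_\R$ of the unit sphere, which is compact. If $f\geq0$ and $f(e)>0$, it is continuous and positive on this compact set.
\end{proof}

\begin{example}
Let $G_\C$ consist of the matrices $\left(\begin{smallmatrix}1&b\\0&a\end{smallmatrix}\right)$, acting on $\C^2$. The generic stabilizer is trivial, and one can take $Y=V_\C$. The fundamental fields are $m_2\partial_{m_1}$ and $m_2\partial_{m_2}$, so $J=m_2^2$ and $a_1=1$. These are the vector fields of the $0$-calculus of Mazzeo and Melrose \cite{MM}, rather than those of the totally characteristic calculus.
\end{example}

\section{Totally characteristic operators and real spherical spaces}

Choose a Levi decomposition $G_\C=L_\C\ltimes U_\C$ over $\R$, and let $\mathfrak l$ and $\mathfrak u$ be the real Lie algebras of the two factors. Let $P\subset L_\R$ be a minimal parabolic subgroup, with Lie algebra $\mathfrak p=\mathfrak m+\mathfrak a+\mathfrak n$. Here $\mathfrak a$ belongs to a maximal split torus, $\mathfrak m$ to a compact group centralizing it, and $\mathfrak n$ is the nilradical. With $\bar{\mathfrak n}$ the opposite nilradical, we have $\g=\mathfrak p+\bar{\mathfrak n}+\mathfrak u$.

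\begin{theorem}\label{thm:2}
For any prehomogeneous vector space over $\R$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $P$ has an open orbit in $V_\R$.
\item[(ii)] For the resolution $Y$ of Theorem \ref{thm:1}, one has $\pi(f)\in\Lb(M(Y))$ for all $f\in\Sc(G)$.
\item[(iii)] There are an index $i$, a function $f\in\Sc(G)$ with $f\geq0$ and $f(e)>0$, a manifold with corners $M$, and a proper smooth map $\beta':M\to V_\R$ with the following properties. The map $\beta'$ takes the interior of $M$ diffeomorphically onto an open subset of full measure in $V_i$, and the kernel of $\pi(f)$ pulls back to the kernel of an element of $\Lb(M)$.
\item[(iv)] For some $i$ and all $s>0$, the function $J^{s-1}$ is integrable over the bounded subsets of $V_i$.
\end{enumerate}
If they hold, then $a_j=0$ for every $D_j$ with a real point.
\end{theorem}

For a split reductive group, (i) says that a Borel subgroup has an open orbit, and the irreducible spaces of this kind are listed in \cite{Kac}. The proof of the theorem has an analytic and an algebraic part. The analytic part applies to any embedding of $\Omega_\C$.

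\begin{proposition}\label{prop:2}
Let $Y$ be a smooth $G_\C$-variety containing $\Omega_\C$ as the complement of a simple normal crossings divisor $D$. If $\alpha$ is onto at all real points, then $\pi(f)\in\Lb(M(Y))$ for all $f\in\Sc(G)$. Conversely, if $\pi(f)\in\Lb(M(Y))$ for one $f\geq0$ with $f(e)>0$, then $\alpha$ is onto at all real points.
\end{proposition}

\begin{proof}
We start with the converse. Let $J_b$ be the Jacobian of $\alpha$, formed like $J$ in a local frame of $\bT Y$. It is continuous, it vanishes exactly where $\alpha$ is not onto, and $\mu$ is a positive smooth multiple of $J_b^{-1}\mu_b$. By Theorem \ref{thm:1}(e) and \eqref{eq:diagb}, $J_b^{-1}$ is locally bounded. So $J_b$ has no zero.

Now assume that $\alpha$ is onto at all real points, and let $m,m'\in M(Y)$. Choose affine neighbourhoods $U,U'$ of their images in $Y$, on which $\alpha$ is onto at all complex points, and which meet only the components of $D$ through these images. After shrinking, there are regular functions $x_1,\dots,x_n$ on $U$ and $y_1,\dots,y_n$ on $U'$ with everywhere independent differentials, among which are equations for these components. We choose the signs so that $m$ and $m'$ lie in the positive orthants. We number the functions so that $x_j,y_j$, $j\leq k$, define the components meeting both $U$ and $U'$. Put $B=U\times U'$ and
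\begin{align*}
T&=\{(x,y,t)\in B\times(\C^*)^k:y_j=t_jx_j\text{ for }j\leq k\},\\
W&=\{(g,x,y)\in G_\C\times B:y=g^{-1}x\}.
\end{align*}
The variety $T$ is smooth, and $x,t,y'=(y_{k+1},\dots,y_n)$ are local coordinates at each of its points. The corresponding coordinate fields are regular.

The variety $W$ is isomorphic to an open subset of $G_\C\times U$. Since the components of $D$ are invariant, $x_j$ and $y_j$ define the same divisor on $W$ for $j\leq k$. So $y_j/x_j$ is a unit on $W$, and we get a morphism
\[
\Phi:W\to T,\qquad\Phi(g,x,y)=\big(x,y,(y_j/x_j)_{j\leq k}\big).
\]
It commutes with the projections to $U$. At a point of $W$, the point $y$ lies on no component of $D$ that misses $U$, so $\bT_yY$ has the frame $y_j\partial_{y_j},\partial_{y'}$. The differential of $\Phi$ takes the left invariant field $X\in\g$ to $-\alpha_y(X)$, once we identify $y_j\partial_{y_j}$ with $t_j\partial_{t_j}$. Hence $\Phi$ is smooth.

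Let $\theta=(dt_1/t_1)\wedge\dots\wedge(dt_k/t_k)\wedge dy'$, and let $\omega$ be the quotient by $\theta$ of the left invariant form defining $d_G$. For $x\in U\cap\Omega_\R$ and $u$ supported in $U'_\R$, Fubini's theorem gives
\[
\pi(f)u(x)=\int I_f\big(x,y,(y_j/x_j)_{j\leq k}\big)\,u(y)\,\frac{dy}{|y_1\cdots y_k|}.
\]
By Lemma \ref{lem:1}, $I_f$ is a smooth function of $x,t,y'$.

Let $\zeta$ be one of the functions $t_j^{\pm1}$, or the equation of a component of $D$ which meets only one of $U,U'$. Then $\zeta$ has no zero on $W$, so $1/\zeta$ is regular there. For $(x,y)$ in a compact set it follows that $|\zeta|^{-1}\leq C\|g\|^A$ on $W_\R$, and thus $\ell\geq c|\zeta|^{-1/A}$. By \eqref{eq:fibre}, every derivative of $I_f$ is $O(|\zeta|^N)$ for all $N$. This is the vanishing required in Definition \ref{def:b}.

One case remains. It may happen that $x_j=0$ and $y_j=0$, for some $j\leq k$, define different boundary hypersurfaces $F\ni m$ and $F'\ni m'$ of $M(Y)$. Consider a point $(x,y,t)$ with $x,y$ in the closed positive orthants, all $t_i>0$, and $x_j=0$. If $g\in G$ lay in the fibre over it, then $g^{-1}$ would map the positive orthant at $x$ to the positive orthant at $y$. It would thus map a point of $F$ to a point of $F'$, which is impossible. So $\ell=\infty$ at these points, and all derivatives of $I_f$ vanish there. By Taylor's formula in $x_j$, they are $O\big(x_j^N(t_j+t_j^{-1})^{-N}\big)$ for all $N$. Hence the kernel is smooth in $x_j$ and $y_j$, and vanishes to infinite order at $F$ and $F'$.
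\end{proof}

\begin{remark}\label{rem:ass}
Let $S_\C$ be an irreducible hypersurface $p=0$, where $p(gm)=\chi(g)p(m)$, and take $Y=V_\C-S_\C^{\rm sing}$. The coefficient of $p\,\partial_p$ in $\alpha(X)$ is $d\chi(X)$, and $d\chi\neq0$. So $\alpha$ is onto if and only if $\ker d\chi$ spans the tangent spaces of the level sets of $p$. This is Assumption 2 of \cite{R}. Proposition \ref{prop:2} therefore contains \cite[Theorem 4]{R}, and shows that this assumption cannot be weakened.
\end{remark}

The algebraic part uses degeneration to an associated graded ring, as in the work of Popov and Vinberg \cite{Popov,Vinberg}. The device of producing $P$-eigenfunctions as sums of squares is from \cite{KKS}.

\begin{lemma}\label{lem:2}
Let $L_\C$ act on a smooth variety $Y$ whose function field is the field of fractions of $\R[Y]$, and suppose that $P$ has an open orbit in $Y_\R$. Let $E\subset Y$ be a smooth, irreducible, invariant divisor with a real point. Then $\mathfrak l$ spans the logarithmic tangent space of $(Y,E)$ at the generic point of $E$.
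\end{lemma}

\begin{proof}
Let $\mathcal N$ be the total space of the normal bundle of $E$. It is smooth and irreducible and has a real point, so its real points are Zariski dense. Suppose that $E=\{x_1=0\}$ locally, and that $X\in\mathfrak l$ acts by $c_1x_1\partial_{x_1}+\sum_{i>1}c_i\partial_{x_i}$. Then $X$ acts on $\mathcal N$ by the same expression, with the $c_i$ restricted to $E$. We must therefore show that $L_\C$ has an open orbit in $\mathcal N$. Suppose it does not. By Rosenlicht's theorem \cite{Ros}, there is then a nonconstant invariant rational function $F$ on $\mathcal N$, which we may take to be real.

Filter $\mathcal R=\R[Y]$ by the ideals $\mathcal R_k$ of functions vanishing to order at least $k$ on $E$. Taking leading terms embeds $\gr\mathcal R=\bigoplus\mathcal R_k/\mathcal R_{k+1}$ equivariantly in $\R[\mathcal N]$. The leading term of any rational function on $Y$ is a quotient of elements of $\gr\mathcal R$. These leading terms include $\R(E)$ and a fibre coordinate, so $\R(\mathcal N)$ is the field of fractions of $\gr\mathcal R$.

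It follows that $\{b\in\gr\mathcal R:Fb\in\gr\mathcal R\}$ is a nonzero invariant ideal. It contains a nonzero finite-dimensional real $L_\R$-module. Take a nonzero $\mathfrak a$-weight space in the $\mathfrak n$-invariants of this module. Let $b_1,\dots,b_r$ be an orthonormal basis of it for an $\mathfrak m$-invariant inner product, and put $b=\sum b_i^2$. Then $b$ lies in the ideal and is an eigenvector of $\mathfrak p$. It is not zero, because the real points of $\mathcal N$ are dense. So $b$ and $Fb$ are linearly independent $\mathfrak p$-eigenvectors of the same weight in $\gr\mathcal R$.

Since $L_\C$ is reductive, each $\mathcal R_{k+1}$ has an invariant complement in $\mathcal R_k$. These complements give an injection of $L_\R$-modules $\gr\mathcal R\to\mathcal R$. Thus $\mathcal R$ also contains two independent $\mathfrak p$-eigenvectors of the same weight. Their quotient is a nonconstant rational function annihilated by $\mathfrak p$, which contradicts the existence of an open $P$-orbit.
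\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $Y$ be as in Theorem \ref{thm:1}, and let $Y_i$ be the closure of $V_i$ in $Y_\R$. The Jacobian of $\beta$ has its zeros in $D$. By \eqref{eq:mu}, $J\circ\beta$ is therefore locally a positive smooth function times a monomial in the $|x_j|$, with all exponents positive.

(i)$\Rightarrow$(ii). Since $\R[Y]\supset\R[V_\C]$, Lemma \ref{lem:2} applies to every $D_j$ with a real point. So $\alpha$ is onto at the generic point of $D_j$, and $a_j=0$. By Theorem \ref{thm:1}(b), $\alpha$ is then onto at \emph{all} real points. Now apply Proposition \ref{prop:2}.

(ii)$\Rightarrow$(iii). Take for $M$ the component of $M(Y)$ containing $V_i$.

(iii)$\Rightarrow$(iv). Write $\beta'^*dm=\delta\,\mu_b$. As $\beta'$ is smooth, $\delta\leq Cx_1\cdots x_k$ in each chart. By Theorem \ref{thm:1}(e) and \eqref{eq:diagb}, $\delta/J$ is locally bounded on $M$. For $0<s<1$ the density
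\[
\beta'^*(J^{s-1}dm)=(\delta/J)^{1-s}\,\delta^s\mu_b
\]
is therefore locally integrable. Since $\beta'$ is proper, (iv) follows.

(iv)$\Rightarrow$(i). At any point $y\in Y_i$, the set $V_i$ contains a whole local orthant. By \eqref{eq:mu}, the integrability of $J^s\mu$ for small $s>0$ forces $a_j=0$ for all $D_j$ through $y$. So $\alpha$ is onto along $Y_i$.

The set $C=Y_i\cap\beta^{-1}(0)$ is compact and $G$-invariant, and it is not empty because $V_i$ is a cone. It contains a point fixed by $\mathfrak a+\bar{\mathfrak n}+\mathfrak u$, by the following form of Borel's fixed point argument. This algebra has a chain of subalgebras, each an ideal in the next, in which every step adds the generator of an algebraic one-parameter subgroup isomorphic to $\mathbb G_a$ or $\mathbb G_m$. Suppose that a point of $C$ is fixed by one member of the chain. Its trajectory under the next one-parameter subgroup stays in $C$, and has a limit because $\beta^{-1}(0)$ is projective. This limit is fixed by the next member.

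Let $y_0\in C$ be the resulting fixed point. An element $X\in\bar{\mathfrak n}+\mathfrak u$ generates a unipotent group fixing $y_0$, and such a group acts trivially on the normal line of each $D_j$ at $y_0$. Hence $\alpha_{y_0}(X)=0$. It follows that $\alpha_{y_0}(\mathfrak p)=\bT_{y_0}Y$. Then $\mathfrak p$ spans the tangent space at the nearby points of $\Omega_\R$, and their $P$-orbits are open.
\end{proof}

\begin{example}
Let $\mathrm{Sp}_{2r}\times\GL_2$, $r\geq2$, in its split form, act on pairs $(v,w)$ of vectors in $\R^{2r}$. The relative invariant is the symplectic product of $v$ and $w$, and $S^{\rm sing}_\R=\{0\}$. The orbit of $(v,0)$, $v\neq0$, has dimension $2r+1<4r-1$. By Remark \ref{rem:ass}, the operators $\pi(f)$ are not all totally characteristic on $\overline V_i-\{0\}$. But the space is spherical \cite{Kac}, so they all become totally characteristic on $M(Y)$.
\end{example}

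\begin{example}\label{ex:cubic}
Let $\GL(2,\R)$ act on binary cubic forms, and let $p$ be the discriminant. The subgroup $\mathrm{SL}(2,\R)$ has finite stabilizers on the regular part of $S_\R$, so all hypotheses of \cite[Theorem 4]{R} hold. However, $\dim P=3<4=n$. So for $f\geq0$ with $f(e)>0$, no resolution makes $\pi(f)$ totally characteristic over the points that this theorem leaves out.

Here the generic stabilizers are finite, so taking limits of their Lie algebras does not modify $V_\C$ at all. Yet $\kappa_f[e,m]=\sum_{hm=m}f(h)$ is homogeneous of degree $0$, and nonconstant for suitable $f$. It is then discontinuous at the origin.
\end{example}

\begin{remark}\label{rem:brion}
Brion \cite[Introduction, Problem A]{Brion} asked which homogeneous spaces have a smooth equivariant completion, with normal crossings boundary, on which $\alpha$ is everywhere onto. For a linear group over $\C$, he proved that the space must be spherical under a Levi subgroup $L_\C$, and left the converse open. The above argument proves the converse.

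Indeed, Proposition \ref{prop:1} and the construction of $\mathcal A$ work over $\C$, with any projective equivariant completion in place of $V_\C$. They give a smooth projective $Y$. Choose an ample linearized line bundle on $Y$. The complement of the zero section in its dual is quasi-affine, and spherical under $L_\C\times\C^*$. Lemma \ref{lem:2} holds over $\C$, with a Borel subgroup for $P$ and a highest weight vector for $b$. Applied to the inverse image of $D_j$, it gives $a_j=0$ for all $j$.
\end{remark}

\section{Zeta integrals and regularized traces}

In this section $p$ is either the function $J$, or a real relative invariant polynomial vanishing on $S_\R$, if one exists. In both cases $p$ is homogeneous of positive degree, and in adapted coordinates on $Y_\R$
\begin{equation}\label{eq:p}
|p|\circ\beta=w_1(x)\prod_j|x_j|^{N_j}
\end{equation}
with $w_1$ smooth and positive, and integers $N_j\geq1$. For $J$ we saw this above. For a relative invariant it holds because $p$ has no zero in $\Omega_\C$. Recall that $Y_i$ is the closure of $V_i$ in $Y_\R$, and put
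\[
\sigma_i=\max\{a_j/N_j:D_j\cap Y_i\neq\emptyset\}.
\]
Let $r_i\geq1$ be the largest number of components $D_j$ with $a_j=\sigma_iN_j$ passing through one point of $Y_i$. For $f\in\Sc(G)$ and a Schwartz function $\phi\in\Sc(V_\R)$, define
\[
Z_i(s,f,\phi)=\int_{V_i}|p|^s\phi\,k_f.
\]

\begin{theorem}\label{thm:3}
For any prehomogeneous vector space over $\R$, the following statements hold.
\begin{enumerate}
\item[(a)] The integral $Z_i(s,f,\phi)$ converges absolutely for $\re s>\sigma_i$ and extends meromorphically to $\C$. Its poles have order at most $n$, and lie among the numbers $(a_j-k)/N_j$, where $D_j$ meets $Y_i$ and $k=0,1,2,\dots$. Its Laurent coefficients are continuous bilinear forms on $\Sc(G)\times\Sc(V_\R)$.
\item[(b)] If $f,\phi\geq0$ and $f(e)\phi(0)>0$, then $\sigma_i$ is a pole of order exactly $r_i$.
\item[(c)] One has $\sigma_i=0$ if and only if $P$ has an open orbit in $V_\R$. In that case
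\[
\lim_{s\to0}s^{r_i}Z_i(s,f,\phi)=\phi(0)\,\tau_i(f),
\]
where $\tau_i$ is a nonzero continuous functional on $\Sc(G)$ which is nonnegative on nonnegative functions and satisfies $\tau_i(f_1*f_2)=\tau_i(f_2*f_1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For compactly supported $\phi$ we follow Atiyah \cite{Atiyah}. Cover the compact set $Y_i\cap\beta^{-1}(\operatorname{supp}\phi)$ by adapted charts centred on it. By Theorem \ref{thm:1} and \eqref{eq:p}, a partition of unity turns $Z_i$ into a finite sum of integrals over orthants,
\[
\int\prod_jx_j^{N_js-1-a_j}\,w_1(x)^s\psi(x)\,dx.
\]
Here $\psi$ is smooth and compactly supported, and depends continuously and bilinearly on $(f,\phi)$. Repeated integration by parts in the $x_j$ gives all the assertions.

It remains to treat $\phi$ vanishing near $0$. Choose $\eta\in\CT(V_\R-\{0\})$, $\eta\geq0$, with $\int_0^\infty\eta(m/t)\,dt/t=1$ for $m\neq0$. Since $k_f$ and $V_i$ are invariant under dilations, $Z_i(s,f,\phi)=Z_i(s,f,\phi_s)$, where
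\[
\phi_s(m)=\eta(m)\int_0^\infty\phi(tm)\,t^{s\deg p}\,\frac{dt}t.
\]
The function $s\mapsto\phi_s$ is entire, with values in the test functions supported in $\operatorname{supp}\eta$, and it depends continuously on $\phi$. So the first case applies.

(b) For real $s>\sigma_i$, let $E(s)$ be the integral of $|p|^s\mu$ over the part of $V_i$ in the unit ball. Passing to the ball of radius $R$ multiplies it by $R^{s\deg p}$. Hence \eqref{eq:mu} and \eqref{eq:p} show that $E(s)$ is comparable to $(s-\sigma_i)^{-r_i}$ as $s\downarrow\sigma_i$. In polar coordinates, Theorem \ref{thm:1}(e) gives
\begin{equation}\label{eq:polar}
\int_{V_i}|p|^s|\phi|\,|k_f|\leq\nu(f)\,E(s)\,s\deg p\,\sup_{|m|=1}\int_0^\infty|\phi(tm)|\,t^{s\deg p}\,\frac{dt}t.
\end{equation}
The right side is $O(E(s))$ as $s\downarrow\sigma_i$. Under the hypotheses of (b), $\phi$ is bounded below on a small ball, so the lower bound in Theorem \ref{thm:1}(e) gives $Z_i\geq cE(s)$. This proves (b).

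(c) If $\sigma_i=0$, then $a_j=0$ for all $D_j$ meeting $Y_i$, and condition (iv) of Theorem \ref{thm:2} holds. Conversely, condition (i) implies $a_j=0$ for all $D_j$ with a real point. This proves the equivalence.

Assume that $\sigma_i=0$. The limit exists by (a) and \eqref{eq:polar}. If $\phi(0)=0$, the radial integral in \eqref{eq:polar} stays bounded as $s\downarrow0$, so the limit vanishes. It therefore has the form $\phi(0)\tau_i(f)$. The functional $\tau_i$ is continuous by (a), clearly positive, and nonzero by (b).

For $g\in G$, let $f^g=\delta_g*f*\delta_{g^{-1}}$, where functions are identified with measures by means of $d_G$. Then $\pi(f^g)=\pi(g)\pi(f)\pi(g)^{-1}$, so $k_{f^g}=g_*k_f$ and
\[
Z_i(s,f^g,\phi)=\int_{V_i}|p(gm)|^s\phi(gm)\,k_f(m).
\]
The ratio $|p(gm)/p(m)|$ is bounded above and below. For a relative invariant it is constant, and for $J$ this follows from $Xgm=g(\mathrm{Ad}(g)^{-1}X)m$. Its $s$-th power is thus $1+O(s)$ uniformly, and \eqref{eq:polar} gives $\tau_i(f^g)=\tau_i(f)$. In other words, $\tau_i(\delta_g*f)=\tau_i(f*\delta_g)$ for all $f$. Take $f=f_2$ and integrate against $f_1(g)\,d_G(g)$ to obtain the trace property.
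\end{proof}

The constant term of $\sum_iZ_i(s,f,\phi)$ at $s=0$ is a tempered distribution in $\phi$ which extends $k_f$ from $\Omega_\R$ to all of $V_\R$. It is the regularized trace proposed in \cite{R}, now defined for every prehomogeneous vector space and with no condition on the support of $\phi$.

\begin{example}
In Example \ref{ex:cubic}, $J$ is a constant multiple of $|p|$. Near a form with a triple root, $p$ is a unit times $4x^3+27y^2$ in suitable coordinates, and $|p|^{s-1}$ is integrable on either side of this cusp exactly for $s>1/6$. The regular points of $S_\R$ and the radial direction require only $s>0$. So $\sigma_i=1/6$, whereas test functions supported away from $S_\R^{\rm sing}$ produce no pole with $\re s>0$.
\end{example}

Finally, let $G_\C$ be reductive, and let $S_\C$ be an irreducible hypersurface $p=0$. Denote by $p^*$ and $V_i^*$ the relative invariant and the open orbits of the dual space. Sato's theorem \cite{Kimura} provides meromorphic functions $\gamma_{ij}$ such that, for $\psi\in\Sc(V_\R)$ and in the sense of meromorphic continuation,
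\begin{equation}\label{eq:sato}
\int_{V_i^*}|p^*|^{s-n/\deg p}\,\hat\psi\,d\xi=\sum_j\gamma_{ij}(s)\int_{V_j}|p|^{-s}\psi\,dm.
\end{equation}
In the next statement we identify $k_f$ with its density with respect to $dm$.

\begin{corollary}
Let $f\in\Sc(G)$ and $\phi\in\Sc(V_\R)$. Suppose that $\re s>n/\deg p$ and that $s$ is not a pole of the $\gamma_{ij}$. Then, for $\re z$ sufficiently large,
\[
\int_{V_i^*}|p^*|^{s-n/\deg p}\,\big(|p|^zk_f\phi\big)^{\wedge}\,d\xi=\sum_j\gamma_{ij}(s)\,Z_j(z-s,f,\phi).
\]
In particular, the left side continues meromorphically to all $(s,z)\in\C^2$.
\end{corollary}

\begin{proof}
Constant vector fields on $V_\C$ lift to rational vector fields on $Y$ with poles in $D$. By Theorem \ref{thm:1} and \eqref{eq:p}, each derivative of $k_f$ is therefore bounded on the unit sphere by a constant times a negative power of $|p|$. By homogeneity, $|\partial^\gamma k_f|\leq C\langle m\rangle^{A}|p|^{-A'}$ on $\Omega_\R$, with constants depending on $\gamma$.

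Let $\psi=|p|^zk_f\phi$ and $\psi_\varepsilon=(1-\chi(p/\varepsilon))\psi$, where $\chi\in\CT(\R)$ equals $1$ near $0$. Then $\psi_\varepsilon$ is a Schwartz function vanishing for small $|p|$, and \eqref{eq:sato} holds for it with convergent integrals. For fixed $s$, the left side of \eqref{eq:sato} is continuous for a weighted $\mathrm C^k$-norm with some finite $k$. If $\re z$ is large, $\psi_\varepsilon\to\psi$ in this norm as $\varepsilon\to0$. The right side converges by dominated convergence.
\end{proof}

\section{Kernels of heat semigroups}

By the estimates of Langlands and Robinson \cite{Robinson}, recalled in \cite[Section 7]{R}, the semigroup generated by a strongly elliptic operator associated with $\pi$ has the form $\pi(h_t)$, with $h_t\in\Sc(G)$ for $t>0$. So Theorem \ref{thm:1} describes its kernel over all of $V_\R$. For the Laplacian $\sum d\pi(X_i)^2$, the function $h_t$ is the heat kernel of $G$, which is positive. The lower bounds then apply too, and Theorems \ref{thm:1}--\ref{thm:3} give the following.

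\begin{corollary}
For any prehomogeneous vector space over $\R$ and any $t>0$, the kernel of the heat operator $\pi(h_t)$ satisfies
\[
c_t\,J(m)^{-1}dm\leq k_{h_t}\leq C_t\,J(m)^{-1}dm\qquad\text{on }\Omega_\R,
\]
with positive constants $c_t,C_t$. For $\phi\geq0$ with $\phi(0)>0$, the first pole of $Z_i(s,h_t,\phi)$ lies at $\sigma_i$ and has order $r_i$, independently of $t$. The heat operator is totally characteristic on some resolution if and only if $P$ has an open orbit in $V_\R$.
\end{corollary}

\end{document}
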